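# Sharp estimates for the Farrell–Jones warping deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that an $\varepsilon$-slow, $c$-bounded family of metrics $g_t$, $t>a$, gives a metric $dt^2+\sinh^2t\,g_t$ that is $C(c,n)(\varepsilon+e^{-a})$-close to hyperbolic. We improve this to $74\,\varepsilon+C(c,n)e^{-2a}$, under a weaker hypothesis, and show that both rates are optimal. We then determine the asymptotic cost of the warping deformation among all Riemannian metrics. The least width of an $\varepsilon$-pinched transition between two warped metrics is $(D+o(1))/\varepsilon$, where $D$ is the quasiconformal distance between their cross-sections. We deduce that the least radius of a hyperbolic ball in which a given exotic sphere can be inserted with pinching $\varepsilon$ has order exactly $1/\varepsilon$.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$, and $\sigma$ is the round metric on $S^n$. For a metric $g$ on $M$ put
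$$h_g=dt^2+\sinh^2t\;g\qquad\text{on }M\times(0,\infty).$$
A metric is *$\varepsilon$-pinched* if all its sectional curvatures satisfy $|K+1|\le\varepsilon$. Norms of tensors are operator norms.

### 1.1. Known results

Farrell and Jones [FJ] showed that, for every metric $g$ on $S^n$, the metric $h_g$ can be changed on a large ball into an $\varepsilon$-pinched metric on $\mathbb R^{n+1}$. Ontaneda [O1] generalized and quantified their construction for use in Riemannian hyperbolization [O2]. We recall his definitions.

A smooth family $g_t$ is *$c$-bounded*, where $c>1$, if in a fixed finite atlas $\det g_t>1/c$ and the coefficients of $g_t$ and their spatial derivatives of order at most two are less than $c$ in absolute value. Every point is assumed to be the center of a unit coordinate ball in some chart of the atlas.

The family is *$\varepsilon$-slow* if $|\dot g_t|,|\ddot g_t|\le\varepsilon$ and
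$$|v(\dot g_t(u,u))|\le\varepsilon\big(|u|^2|v|+|u||\nabla_vu|\big)$$
for all vectors $v$ and vector fields $u$. The norms and the connection are those of $g_t$. Choosing $u$ with $\nabla u=0$ at a point shows that then $|\nabla\dot g_t|\le\varepsilon$.

Fix an *excess* $\xi\ge0$ and put $L=1+\xi$. A metric $h$ on $M\times I$ is *radially $\eta$-close to hyperbolic* at $(p,t_0)$ if there is a chart $\phi(x,s)=(\phi_1(x),t_0+s)$, defined for $|x|<1$ and $|s|<L$, with $\phi_1(0)=p$ and
$$\big\|\phi^*h-(ds^2+e^{2s}|dx|^2)\big\|_{C^2}<\eta .$$
The $C^2$ norm is the largest supremum norm of a coefficient or of one of its partial derivatives of order at most two.

**Theorem** (Ontaneda [O1, Main Theorem]). *Let $\{g_t\}_{t\in(a,b)}$, with $a\ge0$, be $\varepsilon$-slow and $c$-bounded, and let $\xi=0$. Then $dt^2+\sinh^2t\,g_t$ is radially $\eta$-close to hyperbolic on $M\times(a+1,b-1)$ for $\eta=C_1(c,n)(\varepsilon+e^{-a})$.*

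The constant $C_1$ given in [O1] exceeds $25000\,n^6(n!)^3(6^nc)^{3n+4}$. Ontaneda deduces that one can pass from $h_\sigma$ to $h_g$, with error $\varepsilon$, across a region of width $O(1/\varepsilon)$.

To my knowledge these are the best previous estimates, and no matching lower bound for the width was known. An error term $e^{-2a}$ appears in [O3], but that paper treats a different deformation and assumes that the initial metric is already close to hyperbolic.

### 1.2. The sharp form of Ontaneda's theorem

**Theorem A.** *Let $t_0>L$. Let $\{g_t\}_{|t-t_0|\le L}$ be $c$-bounded, and suppose*
$$|\dot g_t|\le\varepsilon,\qquad|\ddot g_t|\le\varepsilon,\qquad|\nabla\dot g_t|\le\varepsilon e^{t_0}.$$
*Then $h=dt^2+\sinh^2t\,g_t$ is radially $\eta$-close to hyperbolic on $M\times\{t_0\}$ for*
$$\eta=10e^{2L}\big(\varepsilon+2500\,n^3c^{3n+2}e^{-2t_0}\big).$$
*In particular, Ontaneda's theorem holds with*
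$$\eta=74\,\varepsilon+25000\,n^3c^{3n+2}\,e^{-2a}.$$
*Neither the order $\varepsilon$ nor the order $e^{-2a}$ can be improved, on any $M$.*

Thus the decay exponent doubles, the coefficient of $\varepsilon$ no longer depends on $c$ or $n$, and the mixed derivative may be exponentially larger than slowness allows.

### 1.3. The cost of the deformation among all metrics

For metrics $g_0,g_1$ on $M$ put
$$\operatorname{dil}(g_0,g_1)=\max\Big\{\log\frac{|v|_{g_1}}{|v'|_{g_1}}:\ x\in M,\ v,v'\in T_xM,\ |v|_{g_0}=|v'|_{g_0}=1\Big\}.$$
Call a diffeomorphism $f$ of $M$ *admissible* if it is pseudo-isotopic to the identity. This means that some diffeomorphism of $M\times[0,1]$ restricts to the identity on one end and to $f$ on the other. Define
$$D(g_0,g_1)=\inf_{f\text{ admissible}}\operatorname{dil}(g_0,f^*g_1).$$
This depends only on the two conformal classes. On an oriented surface it is twice the Teichmüller distance.

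Choose $k_0\ge1$ so that $k_0^2g_0$ has curvature at most $1$ and injectivity radius at least $\pi$. Fix $a_0>0$ with $\cosh a_0>k_0$.

* An **$\varepsilon$-neck** from $g_0$ to $g_1$ is a smooth metric on $M\times(0,\infty)$, together with numbers $a_0\le a<b$. It equals $h_{g_0}$ for $t\le a$, equals $h_{g_1}$ for $t\ge b$, and is $\varepsilon$-pinched for $t\ge a$. Its *width* is
$$w=\max_{t(y)=b}\operatorname{dist}(y,\{t=a\}).$$
* An **$\varepsilon$-filling** of a metric $g$ on $S^n$, with *parameter* $R$, is an $\varepsilon$-pinched metric on $\mathbb R^{n+1}$ that equals $h_g$ for $t\ge R$. Its *radius* is
$$w=\min_{t(o)\le R}\ \max_{t(y)=R}\operatorname{dist}(o,y).$$

No special form is imposed on the metric in the transition region. For the deformations of [FJ] and [O1], the width is $b-a$ and the radius is $R$.

Write $D=D(g_0,g_1)$ for necks and $D=D(\sigma,g)$ for fillings.

**Theorem B.** *Let $0<\varepsilon\le\frac12$.*

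*(a) Every $\varepsilon$-neck and every $\varepsilon$-filling satisfies*
$$w\ \ge\ \frac{D}{\sqrt{1+\varepsilon}-\sqrt{1-\varepsilon}}-\frac12\log\frac1\varepsilon-3 .$$

*(b) For every $D'>D$ there is a constant $C$, independent of $\varepsilon$, with the following property. For every $a\ge\frac12\log\frac1\varepsilon+C$ there is an $\varepsilon$-neck starting at $a$ with $w$ and $b-a$ at most $D'/\varepsilon+C$. If $f^*g_1$ is conformal to $g_0$ for some admissible $f$, one may take $D'=0$.*

*Consequently, if $w(\varepsilon)$ is the infimal width of an $\varepsilon$-neck, or the infimal radius of an $\varepsilon$-filling, then*
$$\lim_{\varepsilon\to0}\varepsilon\,w(\varepsilon)=D .$$

For a general filling, the radius need not equal the parameter $R$. Let $R_g(\varepsilon)$ be the infimal parameter of an $\varepsilon$-filling of $g$. Let $W$ be the inverse of $\Lambda\mapsto\Lambda e^\Lambda$ on $[0,\infty)$, so that $W(D)\ge D/(1+D)$.

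**Theorem C.** *Let $g$ be a metric on $S^n$ and $D=D(\sigma,g)$.*

*(a) We have*
$$W(D)\le\liminf_{\varepsilon\to0}\varepsilon R_g(\varepsilon)\le\limsup_{\varepsilon\to0}\varepsilon R_g(\varepsilon)\le D.$$

*(b) $D=0$ if and only if $f^*g$ is conformal to $\sigma$ for some admissible $f$. In that case $R_g(\varepsilon)\le\frac12\log\frac1\varepsilon+O(1)$, with equality unless $g$ has constant curvature $1$.*

The bounds in (a) agree to first order as $D\to0$. I do not know whether $\varepsilon R_g(\varepsilon)$ always tends to $D$.

**Corollary D.** *Let $\varphi$ be an orientation-preserving diffeomorphism of $S^n$ whose twisted sphere is exotic. Remove a ball of radius $R$ from $\mathbb H^{n+1}$ and glue in a disc by $\varphi$. The infimal $R$ for which the hyperbolic metric has an $\varepsilon$-pinched extension over the disc is of order exactly $1/\varepsilon$ as $\varepsilon\to0$.*

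*Proof.* Such an extension is an $\varepsilon$-filling of $\varphi^*\sigma$ with parameter $R$. Suppose $D(\sigma,\varphi^*\sigma)=0$. By Theorem C(b), $\varphi f$ is an orientation-preserving Möbius map for some admissible $f$. Then $\varphi$ is admissible and its twisted sphere is standard, a contradiction. So $D>0$, and Theorem C(a) applies. ∎

**Sources of ideas.** Controlling the distortion of radial projections by pinching goes back to Rauch, and Gromov and Thurston [GT] used quasiconformal distortion to obstruct pinching. Lemma 3.1 is the first-order part of the change of defining function for conformally compact metrics [GL]. Lemma 5.1 is a form of the classical conformal capacity estimate. The smoothing in Section 6 follows the familiar argument for nearly isometric maps; compare [K].

## 2. Proof of Theorem A

The charts of [O1] are linear. We add a quadratic correction, and we normalize at the top of the chart, where the weight $e^{2s}$ is largest.

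In this section $\partial$ denotes spatial differentiation, and norms of coordinate expressions are Euclidean. Put
$$m=(ec^n)^{1/2},\qquad k=n^{3/2}c\,m^3,\qquad r=2e^{-t_0},\qquad\kappa=31k^2r^2.$$
Since $124e^3<2500$, it suffices to find a chart with error less than $10e^{2L}(\varepsilon+\kappa)$.

Precompose any chart of $M$ centered at $p$ with $x\mapsto\delta x$. As $\delta\to0$, the pullback of $h$ tends to $ds^2$ in $C^2$, so the error tends to $4e^{2L}$. We may therefore assume
$$\varepsilon+\kappa\le\tfrac25.$$
In particular $r<1/(3k)$.

**The chart.** Start with a unit coordinate ball centered at $p$. By the arithmetic–geometric mean inequality, the product of the $n-1$ largest eigenvalues of $g_t$ is at most $(nc/(n-1))^{n-1}\le ec^{n-1}$. Hence the least eigenvalue is at least $m^{-2}$. Also $|\partial g_t|\le n^{3/2}c$ and $|\partial^2g_t|\le n^2c$.

After a linear substitution of norm at most $m$, we obtain a chart $\varphi$ on $\{|y|<1/k\}$ in which $G_t=\varphi^*g_t$ satisfies
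$$G_{t_0+L}(0)=I,\qquad|\partial G_t|\le k,\qquad|\partial^2G_t|\le k^2 .$$
Let $\Gamma$ be the Christoffel symbol of $G_{t_0+L}$ at $0$, regarded as a vector-valued bilinear form. Then $|\Gamma|\le\frac32k$. Put $q(z)=z-\frac12\Gamma(z,z)$.

On $\{|z|\le1/(3k)\}$ we have $|\partial q-I|\le\frac12$ and $|q|<1/k$. So $q$ embeds this ball in the domain of $\varphi$. Define
$$\phi_1(x)=\varphi(q(rx)),\qquad F(x,s)=r^{-2}\phi_1^*g_{t_0+s}=(q^*G_{t_0+s})(rx).$$
By the choice of $q$, we have $F(0,L)=I$ and $\partial F(0,L)=0$.

**Estimates for $F$.** Write $\tau=L-s\in[0,2L]$. Integrating $|\dot g_t|\le\varepsilon$ gives
$$e^{-\varepsilon\tau}g_{t_0+L}\le g_{t_0+s}\le e^{\varepsilon\tau}g_{t_0+L}.\tag{2.1}$$
Therefore $|G_{t_0+s}|\le|G_{t_0+s}(0)|+1\le2e^\tau$.

Differentiate $G(q)(\partial q,\partial q)$ twice. There is one term containing $\partial^2G$, five terms containing $\partial G$ and $\partial^2q$, and two terms containing $\partial^2q$ twice. Hence
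$$|\partial^2F|\le r^2k^2\Big(\tfrac{81}{16}+5\cdot\tfrac{27}{8}+9e^\tau\Big)\le\kappa e^\tau .\tag{2.2}$$
Taylor's formula gives $|F(x,L)-I|\le\kappa/2\le\frac15$. With (2.1) and the hypotheses, this yields
$$\tfrac45e^{-\varepsilon\tau}I\le F\le\tfrac65e^{\varepsilon\tau}I,\qquad|\dot F|,|\ddot F|\le\tfrac65\varepsilon e^{\varepsilon\tau}.\tag{2.3}$$
Integrating in $s$ and using $\frac65\tau e^{2\tau/5}\le\frac34e^\tau$, we get
$$|F-I|\le\big(\tfrac12\kappa+\tfrac34\varepsilon\big)e^\tau.\tag{2.4}$$
Taylor's formula at antipodal points of the unit sphere gives
$$|\partial F(0,s)|\le\sup_x|F-I|+\tfrac12\sup_x|\partial^2F|.$$
By (2.2) and (2.4), on the whole unit ball,
$$|\partial F|\le\big(2\kappa+\tfrac34\varepsilon\big)e^\tau.\tag{2.5}$$

It remains to bound the mixed derivative. If $\Gamma^F$ is the Christoffel symbol of $F$, then
$$\partial_w\dot F(u,v)=(\nabla_w\dot F)(u,v)+F\big(\Gamma^F(w,u),F^{-1}\dot Fv\big)+F\big(\Gamma^F(w,v),F^{-1}\dot Fu\big).$$
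By scaling, the first term has norm at most $r\varepsilon e^{t_0}|F|^{3/2}=2\varepsilon|F|^{3/2}$. Each of the other two has norm at most $\frac32|\partial F|\,|F^{-1}\dot F|$. Since $|F^{-1/2}\dot FF^{-1/2}|\le\varepsilon$, (2.3) gives
$$|F^{-1}\dot F|\le\varepsilon\sqrt{3/2}\,e^{\varepsilon\tau}\le\tfrac12e^\tau.$$
Therefore
$$|\partial\dot F|\le(3\kappa+4\varepsilon)e^{2\tau}.\tag{2.6}$$

**The error.** We have $\phi^*h=ds^2+\Theta F$, where
$$\Theta=r^2\sinh^2(t_0+s)=e^{2s}+Z,\qquad Z=e^{-2t_0}\big(e^{-2(t_0+s)}-2\big).$$
The error tensor is
$$E=\Theta F-e^{2s}I=e^{2s}(F-I)+ZF.$$
Note that $e^{2s}=e^{2L}e^{-2\tau}$, $0\le\Theta\le e^{2s}$ and $0\le\dot\Theta\le2e^{2s}$. So (2.2), (2.5) and (2.6) give
$$|\partial E|,\ |\partial^2E|,\ |\partial\dot E|\le e^{2L}(7\kappa+6\varepsilon).$$

By (2.3) and (2.4), the term $e^{2s}(F-I)$ and its first two $s$-derivatives are bounded by $e^{2L}(2\kappa+9\varepsilon)$. Also $|Z|,|\dot Z|\le2e^{-2t_0}$ and $|\ddot Z|\le4e^{-2t_0}$. So $ZF$ and its first two $s$-derivatives are bounded by $8e^{2L}e^{-2t_0}\le e^{2L}\kappa$.

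Altogether $\|E\|_{C^2}<10e^{2L}(\varepsilon+\kappa)$. The second formula of the theorem follows by taking $L=1$ and $t_0>a+1$.

**Optimality.** Fix a metric $g$ on $M$. For $0\le\varepsilon\le1$ and $t_0\ge2$, put $g_t=e^{\varepsilon(t-t_0)/2}g$ on $|t-t_0|<2$, so that $a=t_0-2$. This family is $\varepsilon$-slow, and it is $c$-bounded with $c$ independent of $\varepsilon$ and $t_0$.

Take any radial chart at level $t_0$ with error less than $\eta$. The function $f(s)=(\phi^*h)_{11}(0,s)$ satisfies
$$\dot f(0)-2f(0)=yf(0),\qquad y=2(\coth t_0-1)+\tfrac\varepsilon2\le1.$$
The left side is at most $3\eta$, and $f(0)\ge1-\eta$. Hence
$$\eta\ge\frac{y}{3+y}\ge e^{-2t_0}+\frac\varepsilon8 .\qquad∎$$

## 3. Construction of necks: Theorem B(b)

We first show that a conformal change costs only bounded width.

**Lemma 3.1.** *Let $g$ be a metric on $M$ and $\psi\in C^\infty(M)$. There are constants $C,C'$ such that for all $T\ge C$ there is a metric on $M\times[T,\infty)$ with these properties:*

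1. *it equals $h_g$ near $t=T$ and equals $h_{e^{2\psi}g}$ for $t\ge T+C$;*
2. *its curvatures satisfy $|K+1|\le C'e^{-2T}$;*
3. *every point of $\{t=T+C\}$ is within distance $C'$ of $\{t=T\}$.*

*Proof.* With $x=2e^{-t}$ we have
$$h_g=x^{-2}\big(dx^2+(1-x^2/4)^2g\big).$$
Let $Y_s$ be the flow of $-\frac12\nabla^g\psi$. Put $\Phi=\Phi_2\circ\Phi_1$, where
$$\Phi_1(y,t)=(Y_{x^2}(y),t),\qquad\Phi_2(y,t)=(y,t-\psi(y)).$$
Write $O(x^2)$ for $x^2$ times a tensor that is smooth in $(y,x)$ up to $x=0$. Then $\Phi^*x=xe^\psi(1+O(x^2))$, and
$$\Phi^*dx^2=e^{2\psi}(dx^2+2x\,dx\,d\psi)+O(x^2),$$
$$\Phi^*(e^{2\psi}g)=e^{2\psi}(g-2x\,dx\,d\psi)+O(x^2).$$
The cross terms cancel. So $Q=\Phi^*h_{e^{2\psi}g}-h_g$ is smooth up to $x=0$.

Put $m=\max|\psi|$ and $T'=T+2m+2$. Fix a cutoff $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
$$h'=h_g+\chi(t-T')Q.$$
In the coordinates $(y,x)$, the Christoffel symbols of $h_g$ are bounded by $C/x$ and their first derivatives by $C/x^2$. The $h_g$-norm of a covariant $j$-tensor is comparable to $x^j$ times its coordinate norm. Therefore $h'-h_g$ and its first two covariant derivatives have $h_g$-norm at most $Cx^2$.

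The curvatures of $h_g$ are $-1+O(e^{-2t})$. So for large $T$, the tensor $h'$ is a metric with $|K+1|\le C'e^{-2T}$.

Choose a cutoff $\chi_1(t)\in[0,1]$ equal to $0$ near $T$ and to $1$ for $t\ge T'$, with $m|\chi_1'|<1$. Replace $x^2$ by $\chi_1x^2$ in $\Phi_1$, and replace $\psi$ by $\chi_1\psi$ in $\Phi_2$. The composition is a diffeomorphism $\Psi$ of $M\times[T,\infty)$. It is the identity near $t=T$, equals $\Phi$ for $t\ge T'$, and changes $t$ by at most $m$.

The metric $\Psi_*h'$ has properties 1 and 2. The images of the $t$-lines give property 3. ∎

*Proof of Theorem B(b).* Fix $D''\in(D,D')$ and an admissible $f$ with $\operatorname{dil}(g_0,f^*g_1)<D''$. Write $f^*g_1=g_0(e^{2P}\cdot,\cdot)$ with $P$ self-adjoint. At each point, the largest and smallest eigenvalues of $P$ differ by less than $D''$.

Let $\psi$ be a smooth function uniformly close to the mean of these two eigenvalues. Then $B=P-\psi I$ satisfies $2\max|B|<D''$. Choose a cutoff $\chi$ as above with $2\max|B|\cdot\max|\chi'|\le D''$. For $a,d\ge1$ put
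$$\lambda(t)=\chi\Big(\frac{t-a}{d}\Big),\qquad g^{(t)}=g_0(e^{2\lambda(t)B}\cdot,\cdot),\qquad h=dt^2+\sinh^2t\;g^{(t)}.$$
The metrics $g^{(t)}$ lie in a fixed compact smooth family. The level sets of $t$ have shape operator $S=\coth t\,I+\lambda'B$.

The curvature operator of $h$ has three blocks:

* The radial block is $-(S'+S^2)$.
* The tangential block is $-\Lambda^2S+O(e^{-2t})$, by the Gauss equation.
* The mixed block is $O(|\lambda'|e^{-t})$, by the Codazzi equation.

Let $e_i$ be an $h$-orthonormal eigenbasis of $B$, with eigenvalues $\mu_i$. Up to an error $O(d^{-2}+e^{-2t})$, the curvature operator is diagonal. Its entries are $-1-2\lambda'\mu_i$ on $\partial_t\wedge e_i$ and $-1-\lambda'(\mu_i+\mu_j)$ on $e_i\wedge e_j$. Thus, for $t\ge a$,
$$|K+1|\le\frac{D''}{d}+C_0\big(d^{-2}+e^{-2a}\big),\tag{3.1}$$
with $C_0$ independent of $a$ and $d$.

For $t\ge a+d$ we have $g^{(t)}=e^{-2\psi}f^*g_1$. Apply Lemma 3.1 with $T=a+d$ to continue the metric to $h_{f^*g_1}$. This adds bounded width and preserves (3.1) with a larger $C_0$.

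Finally, take a pseudo-isotopy from the identity to $f$ that is a product near its ends. Place it on the next unit interval, extend it by $f\times\mathrm{id}$, and push the metric forward. This turns the outer metric into $h_{g_1}$ and does not change the curvature bounds. The resulting neck has $w$ and $b-a$ at most $d+O(1)$.

Take $d=D'/\varepsilon+C$ and $a\ge\frac12\log\frac1\varepsilon+C$. The right side of (3.1) is then at most
$$\varepsilon\Big(\frac{D''}{D'}+\frac{C_0}{CD'}+C_0e^{-2C}\Big),$$
which is at most $\varepsilon$ for large $C$. If $f^*g_1$ is conformal to $g_0$, omit the interpolation and use only Lemma 3.1 and the pseudo-isotopy. ∎

When $g_0=\sigma$, the region $\{t\le a\}$ is a hyperbolic ball. So we also obtain $\varepsilon$-fillings with
$$w,\ R\ \le\ \frac{D'}{\varepsilon}+\frac12\log\frac1\varepsilon+O(1).\tag{3.2}$$

## 4. The lower bound: Theorem B(a)

Put $\alpha=\sqrt{1-\varepsilon}$ and $\beta=\sqrt{1+\varepsilon}$. We treat necks and fillings together. For a filling, set $M=S^n$, $g_0=\sigma$, $g_1=g$, $a=0$ and $b=R$. In both cases let $h$ be the metric and $\Omega=\{t\le b\}$.

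**Step 1: polar coordinates.** For a filling, choose any $o\in\Omega$. The Cartan–Hadamard theorem gives global polar coordinates about $o$. We identify the unit sphere at $o$ with $(S^n,\sigma)$ by an orientation-preserving isometry.

For a neck, we claim that the outward normal exponential map of $\{t=a\}$ is a diffeomorphism onto $\{t\ge a\}$.

Since $\cosh a>k_0$, there are $t_*\in\mathbb R$ and a smooth positive convex function $\zeta$ on $(t_*,a]$ that equals $\sinh t$ near $a$ and $k_0(t-t_*)$ near $t_*$. Replace the part $\{t\le a\}$ of the neck by $dt^2+\zeta^2g_0$, and add a cone point at $t_*$. This part has nonpositive curvature, because $\zeta''\ge0$ and $\zeta'^2\ge k_0^2\ge K_{g_0}$.

The link $(M,k_0^2g_0)$ is CAT(1), so its Euclidean cone is CAT(0) [BH, II.4.16 and II.3.14]. The new space is thus complete, contractible and locally CAT(0). By the Cartan–Hadamard theorem [BH, II.4.1], it is CAT(0).

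In a CAT(0) space, local geodesics minimize and geodesics are unique. Hence the rays from the cone point never meet again, never return to $\{t\le a\}$, and cover the space. The normal exponential map is therefore bijective. It has no focal points, because $K\le0$ and the initial shape operator is positive. This proves the claim.

In both cases we now have coordinates $(x,\rho)\in M\times(a,\infty)$ in which
$$h=d\rho^2+\gamma_\rho .$$
Here $\rho-a$ is the distance to $o$, or to $\{t=a\}$.

**Step 2: distortion of the level sets.** Let $S$ be the shape operator of the level sets of $\rho$. For a neck, its initial value $\coth a$ lies between $\alpha\coth\alpha a$ and $\beta\coth\beta a$. Since $-\beta^2\le K\le-\alpha^2$, Riccati comparison [EH] gives, in both cases,
$$\alpha\coth\alpha\rho\le S\le\beta\coth\beta\rho .\tag{4.1}$$
The two bounds differ by at most $\beta-\alpha$, because $(z\coth z)'\le1$.

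We have $\partial_\rho\log|v|_{\gamma_\rho}=\langle Sv,v\rangle/|v|^2$. Also, $\gamma_\rho$ is asymptotic to a multiple of $g_0$ as $\rho\to a$. So for $g_0$-unit vectors $v,v'$ at the same point,
$$\log\frac{|v|_{\gamma_\rho}}{|v'|_{\gamma_\rho}}\le(\beta-\alpha)(\rho-a).\tag{4.2}$$

**Step 3: the outer hypersurface is a graph.** Fix $s>0$ and let $\Sigma=\{t=b+s\}$. Outside $\Omega$ we have
$$\nabla^2t=\coth t\,(h-dt^2)\ge0.$$
So once a geodesic leaves $\Omega$, it has $\dot t>0$ from then on. In particular, each polar ray crosses $\Sigma$ exactly once, and transversally. For a filling, it also follows that $\Omega$ is convex.

Thus $\Sigma$ is a smooth graph $\rho=u(x)$, with $u\ge s$. Following the rays defines a diffeomorphism $f:M\to\Sigma=M$.

This diffeomorphism is admissible. For a neck, the rescaled ray segments form a pseudo-isotopy from the identity to $f$. For a filling, $\Sigma$ bounds a smooth star-shaped domain, so $f$ extends to an orientation-preserving diffeomorphism of the disc. By the disc theorem, the extension can be made the identity on a smaller concentric disc. This gives the pseudo-isotopy.

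**Step 4: the rays are almost normal to $\Sigma$.** Let $\theta\in[0,\pi/2)$ be the angle between $\nabla\rho$ and $\nabla t$ along $\Sigma$. Regard $u$ as $\rho|_\Sigma$. Then $|\nabla^\Sigma u|=\sin\theta$, and
$$\nabla^2_\Sigma u=\nabla^2\rho|_{T\Sigma}-\cos\theta\,\coth(b+s)\,h|_{T\Sigma}.$$
Consider a point where $\theta$ is largest, and suppose $\theta>0$ there. Put $e=\nabla^\Sigma u/|\nabla^\Sigma u|$. Since $|\nabla^\Sigma u|^2$ is critical at this point, $\nabla^2_\Sigma u(e,e)=0$.

The component of $e$ orthogonal to $\nabla\rho$ has length $\cos\theta$. By (4.1),
$$\cos\theta\,\coth(b+s)=\nabla^2\rho(e,e)\le\beta\coth(\beta u)\cos^2\theta .$$
Consequently
$$\sec\theta\le\beta\coth s\quad\text{everywhere on }\Sigma.\tag{4.3}$$
For fillings, this holds for every choice of $o\in\Omega$.

**Step 5: conclusion.** The metric induced on the graph is
$$\sinh^2(b+s)\,f^*g_1=\gamma_u+du^2.$$
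Since $|\nabla^\Sigma u|=\sin\theta$, we get
$$\gamma_u\le\sinh^2(b+s)\,f^*g_1\le\sec^2\theta\;\gamma_u .\tag{4.4}$$
For a filling, now choose $o$ to realize the radius. In both cases $u-a\le w+s$. Then (4.2), (4.3) and (4.4) give
$$D\le\operatorname{dil}(g_0,f^*g_1)\le(\beta-\alpha)(w+s)+\log\beta+\log\coth s .$$
Take $s=\frac12\log\frac1\varepsilon$. For $\varepsilon\le\frac12$,
$$\log\beta+\log\coth s\le\frac\varepsilon2+\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon\le3(\beta-\alpha).$$
This proves (a). Since $(\beta-\alpha)/\varepsilon\to1$, the limit formula follows from (a), (b) and (3.2). ∎

## 5. Proof of Theorem C(a)

The upper bound is (3.2). For the lower bound we must control the radius of an arbitrary filling by its parameter. Let $\omega$ be the volume of the unit sphere $S^{n-1}$.

**Lemma 5.1.** *Let $(M,g)$ be closed. There is a constant $C$ such that, for all large $b$, every $e^b$-Lipschitz function $v$ on $M$ satisfies*
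$$\max v-\min v\le2+\big(\omega^{-1/n}(2b)^{1-1/n}+C\big)\|\nabla v\|_{L^n}.$$

*Proof.* Let $y_1,y_2$ be a maximum point and a minimum point. If $\operatorname{dist}(y_1,y_2)\le2e^{-b}$, there is nothing to prove. Otherwise put
$$\delta=\tfrac12\min\{\operatorname{dist}(y_1,y_2),\operatorname{inj}(g),1\}.$$
Then $\delta>e^{-b}$ for large $b$. For $r\le\delta$ let
$$m_i(r)=\omega^{-1}\int_{S^{n-1}}v(\exp_{y_i}r\vartheta)\,d\vartheta .$$
The two $\delta$-balls are disjoint, and the polar volume density on them is $\varrho^{n-1}(1+O(\varrho^2))$. Use the Lipschitz bound up to radius $e^{-b}$ and Hölder's inequality beyond it:
$$\begin{aligned}\sum_{i=1}^2|m_i(r)-v(y_i)|&\le2+\omega^{-1}\sum_{i=1}^2\int_{e^{-b}}^{\delta}\int_{S^{n-1}}|\nabla v|(\exp_{y_i}\varrho\vartheta)\,d\vartheta\,d\varrho\\&\le2+\omega^{-1/n}(2b+C)^{1-1/n}\|\nabla v\|_{L^n}.\end{aligned}$$
The same bound holds with $m_i(r)$ replaced by the average $\bar m_i=n\delta^{-n}\int_0^\delta m_i(r)r^{n-1}dr$.

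Both averages are integrals of $v$ against probability densities that are bounded by $C\delta^{-n}$ and supported in one ball of radius $C\delta$. The Poincaré inequality therefore gives $|\bar m_1-\bar m_2|\le C\|\nabla v\|_{L^n}$. Adding the two estimates proves the lemma. ∎

Assume $D>0$, and let $\Lambda=\liminf\varepsilon R_g(\varepsilon)\le D$. Take a sequence of fillings with $\varepsilon\to0$ and $\varepsilon R\to\Lambda$. In this section put
$$\Omega=\{t\le R\},\qquad b=R+\log\tfrac1\varepsilon,\qquad\Sigma=\{t=b\},\qquad\mu=\beta\coth\big(\log\tfrac1\varepsilon\big).$$
Then $b\to\infty$, $\varepsilon b\to\Lambda$ and $\mu\to1$.

Let $\ell$ be the diameter of $\Omega$. By Theorem B(a), $\ell\ge w\to\infty$. Choose a unit-speed geodesic line $\gamma$ such that $\gamma([0,\ell])\subset\Omega$ realizes the diameter.

**The radius is at most $\ell/2+1$.** Let $o=\gamma(\ell/2)$ and $y\in\Omega$. The median inequality in curvature at most $-\alpha^2$ gives
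$$2\cosh\big(\alpha\operatorname{dist}(o,y)\big)\cosh\tfrac{\alpha\ell}2\le\cosh\big(\alpha\operatorname{dist}(\gamma(0),y)\big)+\cosh\big(\alpha\operatorname{dist}(\gamma(\ell),y)\big)\le2\cosh\alpha\ell .$$
Thus $\cosh(\alpha\operatorname{dist}(o,y))\le e^{\alpha\ell/2}$, and
$$w\le\frac\ell2+\frac{\log2}{\alpha}\le\frac\ell2+1.\tag{5.1}$$

**A function of small energy.** Let $\gamma(\pi(y))$ be the point of $\gamma$ nearest to $y$, and let $u(y)$ be the distance from $y$ to $\gamma$. The function $\pi$ is smooth. A normal Jacobi field $J$ with $\langle J,J'\rangle(0)=0$ satisfies $|J(u)|\ge|J(0)|\cosh\alpha u$. Hence
$$|\nabla\pi|\le1/\cosh\alpha u.$$
On $\Sigma$ define $v=\max\{0,\min\{\pi,\ell\}\}$. Both ends of $\gamma$ cross $\Sigma$, so $\max v-\min v=\ell$.

For $0<z<\ell$, the level set $\{v=z\}$ is the image of the unit sphere of $\gamma'(z)^\perp$ under radial projection from $\gamma(z)\in\Omega$ to $\Sigma$. By (4.1), (4.3) and (4.4), this projection stretches lengths by at most $\mu\sinh(\beta u)/\beta$. Also $\sinh\beta u/\cosh\alpha u\le e^{(\beta-\alpha)u}$. The coarea formula gives
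$$\int_{\Sigma\cap\{u\le b\}}|\nabla v|^n=\int_0^\ell\int_{\{v=z,\ u\le b\}}|\nabla v|^{n-1}\,dz\le\ell\,\omega\,\big(\mu e^{(\beta-\alpha)b}\big)^{n-1}.$$
On the rest of $\Sigma$,
$$\int_{\Sigma\cap\{u>b\}}|\nabla v|^n\le(2e^{-\alpha b})^n\sinh^nb\;\operatorname{vol}(g)\le e^{n(1-\alpha)b}\operatorname{vol}(g)=O(1).$$
Since $\ell\to\infty$, we conclude that
$$\int_\Sigma|\nabla v|^n\le(1+o(1))\,\omega\,\ell\,e^{(n-1)\Lambda}.$$

This integral is scale invariant, so it may be computed in $g$ instead of $\sinh^2b\;g$. With respect to $g$, the function $v$ is $e^b$-Lipschitz. Lemma 5.1 yields
$$\ell\le2+(1+o(1))\,(2be^{\Lambda})^{1-1/n}\ell^{1/n}.$$
As $n\ge2$, this gives $\ell\le(2e^\Lambda+o(1))\,b$. By (5.1) and Theorem B(a),
$$D\le\liminf\varepsilon w\le\Lambda e^\Lambda.$$
Hence $\Lambda\ge W(D)$. ∎

## 6. Proof of Theorem C(b)

Suppose $f^*g$ is conformal to $\sigma$ for an admissible $f$. Then $D=0$, and (3.2) holds with $D'=0$. This is the stated upper bound.

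For the lower bound, a tangential plane of $h_g$ at level $R$ has curvature $-1+(K_g-1)/\sinh^2R$. So every filling satisfies
$$\sinh^2R\ge\max|K_g-1|/\varepsilon.$$
Hence $R_g(\varepsilon)\ge\frac12\log\frac1\varepsilon-O(1)$ unless $K_g\equiv1$.

It remains to show that the infimum defining $D$ is attained when it is zero. We use the following standard facts; see [V] and [H] for the first two.

* The $K$-quasiconformal self-maps of $S^n$ fixing three given points form a compact, uniformly quasisymmetric family. Normalized uniformly quasisymmetric embeddings subconverge locally uniformly to an embedding.
* If maps whose dilatations tend to $1$ converge locally uniformly to a homeomorphism, then the limit is $1$-quasiconformal.
* A $1$-quasiconformal homeomorphism between smooth Riemannian manifolds is a smooth conformal diffeomorphism. This is due to Lelong-Ferrand; see [LS]. By Liouville's theorem, a $1$-quasiconformal embedding $\mathbb R^n\to\mathbb R^n$ is a similarity.

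Let $f_j$ be admissible with $\operatorname{dil}(\sigma,f_j^*g)\to0$. Orientation-preserving Möbius maps are admissible. Precomposing with them, we may assume that all $f_j$ fix three given points. A subsequence then converges uniformly to a smooth conformal diffeomorphism $f:(S^n,\sigma)\to(S^n,g)$.

The diffeomorphisms $k_j=f^{-1}f_j$ converge uniformly to the identity, are uniformly quasisymmetric, and satisfy $\operatorname{dil}(\sigma,k_j^*\sigma)\to0$. We show that $k_j$ is smoothly isotopic to the identity for large $j$. Then $f=f_jk_j^{-1}$ is admissible, which finishes the proof.

Let $\chi$ be a smooth radial probability density with compact support in the unit ball of $\mathbb R^n$. For $0\le\tau\le1$ and $k:S^n\to\mathbb R^{n+1}$ put
$$A_\tau k(x)=\int_{T_xS^n}k(\exp_x\tau v)\,\chi(v)\,dv .$$
By symmetry, $A_\tau\mathrm{id}$ is a multiple of the identity, with factor at least $\cos1$. So for large $j$, the maps
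$$k_{j,\tau}=A_\tau k_j/|A_\tau k_j|$$
form a smooth homotopy starting at $k_j$.

For $\tau$ bounded away from $0$, the operators $A_\tau$ have uniformly smooth kernels. So $k_{j,\tau}\to\mathrm{id}$ in $C^1$, uniformly for such $\tau$. In particular, $k_{j,1}$ is isotopic to the identity for large $j$.

A local diffeomorphism of $S^n$ is a diffeomorphism. It therefore suffices to show that, for large $j$, no $k_{j,\tau}$ has a critical point.

Suppose instead that $k_{j,\tau_j}$ has a critical point $x_j$ along a subsequence. Then $0<\tau_j\to0$. The construction commutes with rotations of source and target. So we may assume that $x_j=k_j(x_j)=x$ is independent of $j$, while still $k_j\to\mathrm{id}$ uniformly. Put
$$r_j=\max_{|v|=1}\operatorname{dist}\big(k_j(\exp_x\tau_jv),x\big),\qquad F_j(v)=r_j^{-1}\exp_x^{-1}k_j(\exp_x\tau_jv).$$
Then $r_j\to0$, $F_j(0)=0$ and $\max_{|v|=1}|F_j(v)|=1$. On each bounded subset of $T_xS^n$, the $F_j$ are eventually defined, are uniformly quasisymmetric, and have dilatation tending to $1$. By the facts above, a subsequence converges locally uniformly to a linear isometry $O$ of $T_xS^n$. Equivalently,
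$$r_j^{-1}\big(k_j(\exp_x\tau_jv)-x\big)\to Ov\quad\text{in }\mathbb R^{n+1},\text{ locally uniformly in }v.$$

In the coordinate $v$, the metrics $\tau_j^{-2}\sigma$ converge smoothly to the Euclidean metric. So the kernels of $A_{\tau_j}$ converge smoothly to the convolution kernel $\chi$. Each $A_\tau$ fixes constants, and convolution with $\chi$ fixes linear maps. Hence
$$\frac{\tau_j}{r_j}\,d(A_{\tau_j}k_j)_x\to O,\qquad A_{\tau_j}k_j(x)\to x.$$
The differential at $x$ of the radial projection $\mathbb R^{n+1}\setminus\{0\}\to S^n$ is the identity on $T_xS^n$. Therefore
$$\frac{\tau_j}{r_j}\,d(k_{j,\tau_j})_x\to O.$$
Since $O$ is invertible, $x$ is not a critical point for large $j$. This contradiction completes the proof. ∎
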